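\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hW}{W\backslash\mathfrak{h}}
\newcommand{\cox}{\boldsymbol{\mathcal{C}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\pH}{{}^p\!H}
\newcommand{\Dcell}{D_{\mathrm{cell}}}
\DeclareMathOperator{\Perv}{Perv}
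\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\ori}{or}

\title{The Cousin complex and the perverse Coxeter category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\h$ be a Cartan subalgebra of a complex reductive Lie algebra and $W$ the Weyl group.
Kapranov, Schechtman, Schiffmann and Yuan proved that perverse sheaves on $\hW$, smooth along
the natural strata, are the representations of their perverse Coxeter category. Their proof
rests on the Kapranov--Schechtman classification of perverse sheaves over a real hyperplane
arrangement. We give a short proof which does not assume this classification and obtains it on
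the way. The equivalence is given by the $W$-invariants of an explicit complex of sheaves, and
its properties are read off from the stalks of that complex.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview of results}
Parabolic induction and restriction are tied together by the Langlands formula for the constant
term of an Eisenstein series. Kapranov, Schechtman, Schiffmann and Yuan \cite{KSSY} found a
linear category $\cox$, the \emph{perverse Coxeter category}, whose objects are the standard
parabolics and whose morphisms obey a formula of the same shape. Their main theorem
\cite[Th.~6.1.2]{KSSY} says that, over any field $\kk$ of characteristic $0$,
\begin{equation}\label{eq:main}
\Perv(\hW)\simeq\Fun(\cox,\Vect_\kk).
\end{equation}
No finiteness is imposed on either side. By definition, $\cox$ consists of the $W$-invariants
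in the \emph{double incidence category} $\cQ$ of the root arrangement.

The proof in \cite{KSSY} has two layers. The first is the equivalence
\begin{equation}\label{eq:KS}
\Perv(\h)\simeq\Fun(\cQ,\Vect_\kk),
\end{equation}
quoted from the sixty-page paper \cite{KS1}. There one proves a purity theorem, saying that the
cohomology of a perverse sheaf with supports in the tube over a face lives in a single degree.
One then extracts a quiver and reconstructs the sheaf with the help of Verdier duality, assuming
finite-dimensional stalks. The second layer presents both sides of \eqref{eq:main} as Serre
quotients of the category of equivariant perverse sheaves. The two kernels are compared by
cohomology with supports in the real locus and an induction over the strata.

We prove \eqref{eq:main} in full, as Theorem \ref{thm:main}, using only the standard formalism
of sheaves and t-structures. The equivalence \eqref{eq:KS}, with stalks of any dimension, is
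proved along the way.

\subsection{The role of the Cousin complex}
To a commutative diagram of vector spaces $E_{A,B}$, indexed by pairs of faces, one attaches
its Cousin complex $K(E)$. This is a complex of sheaves on $\h$ whose stalk along $iA+B$ is
\[
\bigoplus_{C\geq A}\ori(C)\otimes E_{C,B}\,[\dim C].
\]
The proof consists of three observations.
\begin{enumerate}
\item Representations of $\cQ$ are the diagrams in which certain arrows, called anodyne, are
invertible. This comes down to the convexity of a union of faces.
\item $K$ is an equivalence of \emph{derived} categories, under which invertibility of the
anodyne arrows corresponds to smoothness. So it is enough to check that $K$ takes such diagrams
to perverse sheaves, which is a count of dimensions. The converse is then formal, and no purity
theorem is needed.
\item Taking invariants in the displayed stalk shows which equivariant objects become zero
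on $\hW$.
\end{enumerate}

\subsection{Relation to other work}
The objects used here are known. The Cousin complex of an arrangement, with its stalks expressed
by the Tits product, is due to Kapranov and Schechtman \cite{KS1}, who adapt a method of Galligo,
Granger and Maisonobe \cite{GGM}. Diagrams with invertible anodyne arrows are the \emph{matrix
diagrams} of \cite{KS2}, where they are identified with perverse sheaves by means of the purity
theorem of \cite{KS1}. The device of testing smoothness in the real and imaginary directions
separately is also taken from \cite{KS2}.

The analogous diagrams on $\hW$ are the mixed Bruhat sheaves of \cite{KS3}. From that paper we
take the word ``anodyne'' and the way of extracting induction and restriction maps from a
diagram. As reported in \cite{KS3,KSSY}, unpublished notes of J.~Tao reduce mixed Bruhat sheaves
to these maps. We have not seen the notes; Proposition \ref{prop:matrix} is a statement of the
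same kind on $\h$.

Proposition \ref{prop:derived} is the duality between cellular sheaves and cosheaves
\cite{Curry}, applied to one of two variables. Dyckerhoff, Heine, Schneider and Tolmachov
\cite{DHST} have recently developed such partial dualities in general, by $\infty$-categorical
lax descent. They recover the mixed Bruhat description by combining their duality with the
purity theorem of \cite{KS3}. Finally, the plan of comparing the kernels of two functors of
invariants, each with a left adjoint, is that of \cite{KSSY}.

What we add are the direct arguments for (1)--(3). In particular, purity becomes a consequence
of the proof instead of its starting point (Remark \ref{rem:purity}).

\subsection{The structure of the paper}
After the conventions of Section \ref{sec:not}, Sections \ref{sec:Q}, \ref{sec:K} and
\ref{sec:W} establish (1), (2) and (3) in turn. The group $W$ and the characteristic of $\kk$
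matter only in Section \ref{sec:W}.

\section{Notations and conventions}\label{sec:not}

\begin{itemize}
\item $\kk$ is a field of characteristic $0$. Vector spaces may have any dimension, and functors
on $\kk$-linear categories are $\kk$-linear. We write $U_Z$ for the constant sheaf on $Z$ with
stalk $U$, extended by zero. In a triangulated category, ``generate'' refers to shifts and cones.

\item $V=\h_\R$, $\cH$ is the arrangement of root hyperplanes in $V$, and $\Sigma$ is the set of
its relatively open faces. We write $A\leq B$ if $A\subset\ol B$, and $O$ for the least face.
The span $L(A)$ of a face is a flat, i.e., an intersection of hyperplanes of $\cH$. Faces
correspond to the parabolic subalgebras containing $\h$, with the order reversed.

\item The \emph{Tits product} $AB$ is the face containing $a+\eps b$ for $a\in A$, $b\in B$ and
small $\eps>0$. Its sign with respect to a hyperplane is that of $A$ if this is nonzero, and that
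of $B$ otherwise. Hence the product is associative with unit $O$, it is monotone in $B$, and
$A\leq AB$. If $A\leq B$, then $AB=BA=B$. The least flat containing $A$ and $B$ is $L(AB)$.

\item A triple $(A,B,C)$ is \emph{collinear} if $B$ meets a segment $[a,c]$ with $a\in A$,
$c\in C$. For example, $(A,AC,C)$ is collinear.

\item We identify $\h$ with $V\times V$ by $(a,b)\mapsto ia+b$. The \emph{strata} of $\h$ are
the complexified flats with all smaller ones removed. The cell $A\times B$ lies in the stratum
of $L(AB)$. The strata of $\hW$ are the images of those of $\h$ under the projection
$q:\h\to\hW$.

\item The stabilizer $W_A$ of a face fixes it pointwise \cite[Ch.~V, \S3.3]{Bou}. So every point
of $A\times B$ has stabilizer $W_A\cap W_B=W_{AB}$, the pointwise stabilizer of $L(AB)$.
Stabilizers are thus constant along strata, and $q$ is a finite covering over each stratum of
$\hW$. Nothing else about $W$ will be used, so it may be any finite real reflection group.

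\item A bounded complex of sheaves $\cF$ on $\h$ or $\hW$ is \emph{smooth} if its cohomology
sheaves are locally constant on the strata. Consider the following conditions, imposed for the
embedding $i_S$ of every stratum $S$:
\[
(P^-)\quad i_S^*\cF\in D^{\leq-\dim_\C S},\qquad\qquad
(P^+)\quad i_S^!\cF\in D^{\geq-\dim_\C S}.
\]
They define a t-structure on the bounded derived category of all sheaves \cite[2.1.4]{BBD}, with
cohomology functors $\pH^n$. The category $\Perv$ consists of the smooth objects of its heart.
\end{itemize}

\section{The double incidence category and matrix diagrams}\label{sec:Q}

\subsection{The double incidence category}
Following \cite[\S4.2]{KSSY}, let $\cQ$ be the $\kk$-linear category with set of objects $\Sigma$
and generators $\Res_A^B:A\to B$ and $\Ind_B^A:B\to A$ for $A\leq B$, subject to the following
relations. Each of the two families is transitive and gives the identity for $A=B$, and
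$\Res_A^B\Ind_B^A=\Id_B$. Further, put $\tau_A^B=\Res_O^B\Ind_A^O$ for arbitrary $A,B$. Then
$\tau_B^C\tau_A^B=\tau_A^C$ for collinear $(A,B,C)$, and $\tau_A^B$ is made invertible whenever
$A$ and $B$ have the same span and lie on opposite sides of a common face of codimension one in
it.\footnote{The indices in relation (2e) of \cite[\S4.2]{KSSY} are misprinted. We state the
relation as it appears in \cite{KS1} and as it is used in \cite[\S5.6]{KSSY}.}

For $A\leq B$ we have $\tau_A^B=\Res_A^B$ and $\tau_B^A=\Ind_B^A$. So $\cQ$ can equally be
presented by the generators $\tau_A^B$ and the relations
\begin{itemize}
\item[(Q1)] $\tau_A^A=\Id$;
\item[(Q2)] $\tau_B^C\tau_A^B=\tau_A^C$ if $B\leq A$ or $B\leq C$;
\item[(Q3)] $\tau_B^C\tau_A^B=\tau_A^C$ if $(A,B,C)$ is collinear;
\item[(Q4)] $\tau_A^B$ is invertible if $L(A)=L(B)$.
\end{itemize}
Indeed, (Q2) follows from transitivity. Conversely, (Q1) and (Q2) contain the relations on $\Ind$
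and $\Res$, as well as $\tau_A^B=\tau_O^B\tau_A^O$. The relation (Q4) follows from the case of
adjacent faces by applying (Q3) along a generic segment from $A$ to $B$.

\subsection{Matrix diagrams}
The poset $\Sigma^{\mathrm{op}}\times\Sigma$ has an arrow $(A,B)\to(A',B')$ when $A\geq A'$ and
$B\leq B'$. The arrow is \emph{anodyne} if $L(AB)=L(A'B')$. A \emph{diagram} is a functor
$E:\Sigma^{\mathrm{op}}\times\Sigma\to\Vect_\kk$, and diagrams form an abelian category $\Diag$.
A \emph{matrix diagram} is a diagram which takes anodyne arrows to isomorphisms.

\begin{prop}\label{prop:matrix}
(a) Sending $(A,B)$ to $AB$, and $(A,B)\to(A',B')$ to $\tau_{AB}^{A'B'}$, defines a functor
$\Phi:\Sigma^{\mathrm{op}}\times\Sigma\to\cQ$.

(b) The functor $M\mapsto M\circ\Phi$ is an equivalence from $\Fun(\cQ,\Vect_\kk)$ to the
category of matrix diagrams.
\end{prop}

\begin{proof}
(a) Functoriality in $B$ holds by (Q2). For $A\geq A'$ and $B\leq B'$, both composites
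\[
AB\to A'B\to A'B',\qquad AB\to AB'\to A'B'
\]
equal $\tau_{AB}^{A'B'}$: the first by (Q2), and the second by (Q3), since $AB'=(AB)(A'B')$.

It remains to check functoriality in $A$. Let $A\geq A'\geq A''$, choose points $a,a',a'',b$ in
$A,A',A'',B$, and put $D=A'BA$. For small $\eps>0$ the points
\[
a'+\eps^2a+\eps^3b\in AB,\qquad a''+\eps b\in A''B
\]
have their midpoint in $D$. So $(AB,D,A''B)$ is collinear, and so is $(AB,D,A'B)$, by the case
$A''=A'$. Since $A'B\leq D$, the relations (Q3), (Q2), (Q3) give
\[
\tau_{A'B}^{A''B}\,\tau_{AB}^{A'B}
=\tau_{A'B}^{A''B}\,\tau_D^{A'B}\,\tau_{AB}^D
=\tau_D^{A''B}\,\tau_{AB}^D=\tau_{AB}^{A''B}.
\]

(b) By (Q4), $M\circ\Phi$ is a matrix diagram. Conversely, let $E$ be a matrix diagram. The
anodyne arrows $(AB,O)\to(A,B)$ give isomorphisms $u_{A,B}:E_{AB,O}\to E_{A,B}$. Put
\[
M(A)=E_{A,O},\qquad t_A^B=u_{O,B}^{-1}\circ(E_{A,O}\to E_{O,B}):\ M(A)\to M(B).
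\]
We claim that
\begin{equation}\label{eq:key}
u_{A,B}^{-1}\circ(E_{C,O}\to E_{A,B})=t_C^{AB}\qquad\text{whenever }C\geq A.
\end{equation}
For a face $D$ with $AD=AB$, let $f_D=u_{A,D}^{-1}\circ(E_{C,O}\to E_{A,D})$. If $D\leq D'$ are
two such faces, then $f_D=f_{D'}$, because both maps into $E_{A,D}$ get composed with the same
isomorphism $E_{A,D}\to E_{A,D'}$. The condition $AD=AB$ prescribes the signs of $D$ on the
hyperplanes containing $A$. So these faces have a convex union, and any two are joined by a chain
in which neighbours are comparable. Hence $f_B=f_{AB}$. Composing in the same way with the
isomorphism $E_{A,AB}\to E_{O,AB}$, we get $f_{AB}=t_C^{AB}$. This proves \eqref{eq:key}.

Applied to the composite $(AB,O)\to(A,B)\to(A',B')$, formula \eqref{eq:key} says that
\begin{equation}\label{eq:nat}
(E_{A,B}\to E_{A',B'})=u_{A',B'}\circ t_{AB}^{A'B'}\circ u_{A,B}^{-1}.
\end{equation}

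We now check the relations for the $t_A^B$. Relation (Q1) is clear, and (Q4) holds because
$(A,O)\to(O,B)$ is anodyne when $L(A)=L(B)$. Apply \eqref{eq:nat} to the factorizations of
$(A,O)\to(O,C)$ through $(B,O)$ for $B\leq A$, through $(O,B)$ for $B\leq C$, and through $(A,C)$.
The first two give (Q2), and the third gives $t_A^C=t_{AC}^C\,t_A^{AC}$.

For (Q3), let $A=A_0,A_1,\dots,A_m=C$ be the successive faces met by a segment $[a,c]$. If $m>0$,
then either $A_1\leq A$ or $A_1=AC$. In both cases $t_A^C=t_{A_1}^Ct_A^{A_1}$, so by induction
$t_A^C=t_{A_{m-1}}^{A_m}\cdots t_{A_0}^{A_1}$. Comparing this with the same formula for $[a,b]$
and $[b,c]$, where $b\in B\cap[a,c]$, we obtain (Q3).

Thus $M$ is a functor on $\cQ$, and by \eqref{eq:nat} the $u_{A,B}$ form an isomorphism
$M\circ\Phi\to E$, natural in $E$. If $E=M'\circ\Phi$ to begin with, then all $u_{A,B}$ are
identities and $M=M'$.
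\end{proof}

\section{The Cousin complex and perverse sheaves on $\h$}\label{sec:K}

\subsection{Cellular sheaves and the Cousin complex}
Let $Z$ be a real vector space cut into the faces of an arrangement, for instance $V$, or $\h$
with its cells $A\times B$. A sheaf on $Z$ is \emph{cellular} if it is constant on each face.
Such a sheaf amounts to a functor on the poset of faces, given by its stalks $\cF_\sigma$ and the
generization maps $\cF_\sigma\to\cF_{\sigma'}$, $\sigma\leq\sigma'$. It is locally constant on a
union of faces exactly when the generization maps within that union are invertible.

Let $\Dcell(Z)$ be the full subcategory of the bounded derived category of sheaves formed by the
complexes with cellular cohomology. It is generated by the sheaves $U_\sigma$, and hence, by
induction on $\dim\sigma$, by the $U_{\ol\sigma}$. Since $\sigma$ is convex, its embedding $j$
satisfies
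\begin{equation}\label{eq:inj}
U_{\ol\sigma}=Rj_*U_\sigma,\qquad\text{so}\qquad
\RHom(\cF,U_{\ol\sigma})=\Hom^\bullet(\cF_\sigma,U)\quad\text{for }\cF\in\Dcell(Z).
\end{equation}

Let $E$ be a diagram. For each $A$, the functor $E_{A,\bullet}$ is a cellular sheaf on $V$. Put
\[
\cE_A=\ori(A)_{\ol A}\boxtimes E_{A,\bullet},
\]
a sheaf on $V\times V$, where $\ori(A)$ is the orientation line of $A$. The \emph{Cousin complex}
$K(E)$ has $\bigoplus_{\dim A=n}\cE_A$ in degree $-n$. Its differential has a component
$\cE_A\to\cE_{A'}$ for each face $A'<A$ of codimension one. This component is the product of
restriction from $\ol A$ to $\ol{A'}$, the boundary map $\ori(A)\to\ori(A')$, and
$E_{A,\bullet}\to E_{A',\bullet}$. As for cellular chains, $d^2=0$. The stalks are
\begin{equation}\label{eq:stalk}
K(E)_{A\times B}=\bigoplus_{C\geq A}\ori(C)\otimes E_{C,B}\,[\dim C],
\end{equation}
with the differential just described. The functor $K$ is exact, so it extends to $D^b(\Diag)$ by
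taking total complexes.

\begin{prop}\label{prop:derived}
$K:D^b(\Diag)\to\Dcell(\h)$ is an equivalence.
\end{prop}

\begin{proof}
Consider two kinds of diagrams, in which all maps between nonzero values are identities:
\begin{itemize}
\item $P$ equals $U$ at all pairs receiving an arrow from a given $(A,B)$, and $0$ elsewhere;
\item $N$ equals $U'$ at the pairs $(A',D)$ with $D\leq B'$, for a given $(A',B')$, and $0$
elsewhere.
\end{itemize}
By induction on the poset, each kind generates the diagrams supported at a single pair, and
therefore all of $D^b(\Diag)$. Moreover, the complexes
$K(N)=\ori(A')\otimes U'_{\ol{A'}\times\ol{B'}}[\dim A']$ generate $\Dcell(\h)$. So it suffices
to show that $K$ induces an isomorphism $\RHom(P,N)\to\RHom(K(P),K(N))$.

Since $\Hom(P,E)=\Hom(U,E_{A,B})$, the diagram $P$ is projective. The source is thus $\Hom(U,U')$
if $A=A'$ and $B\leq B'$, and zero otherwise. By \eqref{eq:inj}, the target is computed from the
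stalk of $K(P)$ at $A'\times B'$. This stalk is zero unless $A'\leq A$ and $B\leq B'$, and then
it is
\[
\bigoplus_{A'\leq C\leq A}\ori(C)\otimes U\,[\dim C].
\]
If $A'<A$, this is a shift of the augmented chain complex of a convex polytope, namely a
cross-section of the image of $\ol A$ in $V/L(A')$. So it is acyclic. If $A'=A$, the target is
$\Hom(U,U')$, and the map induced by $K$ is the identity.
\end{proof}

With the second variable omitted, the same construction and proof give an equivalence
$K_1:D^b\Fun(\Sigma^{\mathrm{op}},\Vect_\kk)\to\Dcell(V)$. For $b\in B$, the restriction of $K(E)$
to $V\times\{b\}$ is $K_1(E_{\bullet,B})$.

\subsection{Smoothness}

\begin{prop}\label{prop:smooth}
Let $E\in D^b(\Diag)$. Then $K(E)$ is smooth if and only if $E$ takes anodyne arrows to
quasi-isomorphisms, i.e., all $H^n(E)$ are matrix diagrams.
\end{prop}

\begin{proof}
Smoothness means that the generization maps of $K(E)$ between cells of the same stratum are
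quasi-isomorphisms. If $B\leq B'$ and $L(AB)=L(A'B')$, then this flat also equals $L(AB')$. Hence
both conditions can be tested on maps which change only one of the two faces.

\smallskip
\emph{Changing the second face.} Fix $B\leq B'$. The set $\Omega$ of faces $A$ with
$L(AB)=L(AB')$ is closed under passing to larger faces. By \eqref{eq:stalk}, the cone of
$K(E)_{A\times B}\to K(E)_{A\times B'}$ has a filtration whose quotients are shifts of the cones
of $E_{C,B}\to E_{C,B'}$, one for each $C\geq A$. By descending induction, the former cones are
acyclic for all $A\in\Omega$ if and only if the latter are acyclic for all $C\in\Omega$.

\smallskip
\emph{Changing the first face.} Fix $B$. The hyperplanes containing $B$ form an arrangement in
$V$, whose faces we call \emph{blocks}. For $A\leq A'$ we have $L(AB)=L(A'B)$ exactly when $A$
and $A'$ lie in the same block. Let
\[
\cT\subset D^b\Fun(\Sigma^{\mathrm{op}},\Vect_\kk),\qquad\cT'\subset\Dcell(V)
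\]
be the triangulated subcategories on which the structure maps, resp.\ the generization maps,
within each block are quasi-isomorphisms. We must show that $E_{\bullet,B}\in\cT$ if and only if
$K_1(E_{\bullet,B})\in\cT'$. As $K_1$ is an equivalence, it is enough to match generators.

The category $\cT'$ is $\Dcell$ for the decomposition into blocks, so it is generated by the
$U_{\ol D}$, with $D$ a block. The category $\cT$ is generated by the functors $U^D$ which are
constant with value $U$ on the faces in $D$ and zero elsewhere. Indeed, passing to cohomology and
filtering by blocks reduces us to a functor supported on one block $D$, with invertible maps
there. The inverse maps define a local system on $D$, which is constant since $D$ is convex.

The stalk of $K_1(U^D)$ at $A$ is the complex of cellular Borel--Moore chains, with coefficients
in $U$, of the set $D\cap\bigcup_{C\geq A}C$. This set is convex and open in $D$, and it is
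nonempty exactly when $A\subset\ol D$. So the fundamental cycle of $D$ defines a quasi-isomorphism
$U_{\ol D}[\dim D]\to K_1(U^D)$, as required.
\end{proof}

\subsection{Perversity}
For $M\in\Fun(\cQ,\Vect_\kk)$ put $\cK(M)=K(M\circ\Phi)$.

\begin{theorem}\label{thm:h}
$\cK$ is an equivalence $\Fun(\cQ,\Vect_\kk)\to\Perv(\h)$. Moreover, $\pH^n(\cF)\in\Perv(\h)$ for
every smooth complex $\cF$ on $\h$.
\end{theorem}

\begin{proof}
We first show that $K(E)$ is perverse for any matrix diagram $E$. It is smooth by Proposition
\ref{prop:smooth}. Let $S$ be the stratum of a flat $L$ of dimension $d$. It contains a cell
$A\times O$ with $\dim A=d$, where the stalk \eqref{eq:stalk} lies in degrees $\leq-d$. As $S$ is
connected, this gives $(P^-)$.

For $(P^+)$, it is enough to treat each term $\cE_A[\dim A]$. If $A\subset L$, the term lies in
degree $\geq-d$, and $i_S^!$ preserves this bound. If $A\not\subset L$, then $S$ meets no cell
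$A\times B$. By \eqref{eq:inj} and base change, $i_S^!$ then kills all the sheaves
$U_{\ol A\times\ol B}$, and so it kills $\cE_A$, which lies in the subcategory they generate.

Now let $\cF$ be any smooth complex. It lies in $\Dcell(\h)$, so $\cF\simeq K(E)$ for some
$E\in D^b(\Diag)$. The $H^n(E)$ are matrix diagrams, so the $K(H^n(E))$ are perverse. Hence $K$
takes the truncation triangles of $E$ to perverse truncation triangles of $\cF$, and
\[
\pH^n(\cF)\simeq K(H^n(E)).
\]
This proves the second assertion. It also shows that $\cF$ is perverse exactly when $H^n(E)=0$
for $n\neq0$. So $K$ identifies matrix diagrams with $\Perv(\h)$, and Proposition
\ref{prop:matrix} completes the proof.
\end{proof}

\begin{rem}\label{rem:purity}
The argument for $(P^+)$ also shows that the $!$-restriction of $K(E)$ to the tube $A\times V$
receives a contribution from $\cE_A$ only. It is therefore a single sheaf, in degree $-\dim A$.
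This recovers the purity theorem of \cite{KS1}.
\end{rem}

\section{The perverse Coxeter category and perverse sheaves on $\hW$}\label{sec:W}

\subsection{Statement of the result}
The group $W$ acts on $\cQ$, and hence on the algebra $R=\bigoplus_{A,B}\Hom_\cQ(A,B)$. The
\emph{perverse Coxeter category} $\cox$ has as objects the $W$-orbits $\alpha\subset\Sigma$, with
\[
\Hom_{\cox}(\alpha,\beta)=\Bigl(\bigoplus_{A\in\alpha,\,B\in\beta}\Hom_\cQ(A,B)\Bigr)^W
\]
and composition given by the product in $R$. Summing the values of a functor over all objects, we
identify $\Fun(\cQ,\Vect_\kk)$ with $R$-modules and $\Fun(\cox,\Vect_\kk)$ with $R^W$-modules.

Let $\cM$ be the category of $W$-equivariant $R$-modules. By transport of structure, $\cK$ commutes
with the action of $W$. So for $M\in\cM$ the complex $\cK(M)$ is equivariant, and Theorem
\ref{thm:h} identifies $\cM$ with the category of equivariant objects of $\Perv(\h)$. Put
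\[
\pi(M)=(q_*\cK(M))^W.
\]
The map $q$ is proper, and it is a finite covering over each stratum. By base change, $q_*$
preserves smoothness, $(P^-)$ and $(P^+)$. In characteristic $0$ the invariants form a direct
summand, so $\pi$ is an exact functor $\cM\to\Perv(\hW)$.

\begin{theorem}\label{thm:main}
The functor $N\mapsto\pi(R\otimes_{R^W}N)$ is an equivalence
\[
\Fun(\cox,\Vect_\kk)\longrightarrow\Perv(\hW).
\]
\end{theorem}

\subsection{Stalks of the invariant complex}

\begin{prop}\label{prop:kernel}
For $M\in\cM$ we have $\pi(M)=0$ if and only if $M^W=0$. Consequently, the functors $\pi$ and
$(-)^W$ make the same morphisms of $\cM$ invertible.
\end{prop}

\begin{proof}
Let $z\in A\times B$. The stalk of $\pi(M)$ at $q(z)$ consists of the invariants of
$W_z=W_A\cap W_B$ in \eqref{eq:stalk}, where now $E_{C,B}=M(CB)$. This group permutes the summands.
The stabilizer of the one indexed by $C$ is $W_C\cap W_B=W_{CB}$, and it acts trivially on
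$\ori(C)$. So, as a graded space,
\begin{equation}\label{eq:inv}
\pi(M)_{q(z)}=\bigoplus_{C\geq A\ \mathrm{mod}\ W_z}\ori(C)\otimes M(CB)^{W_{CB}}\,[\dim C].
\end{equation}
Similarly, $M^W=\bigoplus_{C\ \mathrm{mod}\ W}M(C)^{W_C}$. If $M^W=0$, all terms of \eqref{eq:inv}
vanish. Otherwise, take a maximal $A$ with $M(A)^{W_A}\neq0$, and take $B=O$. Then \eqref{eq:inv}
has exactly one nonzero summand, so it is not acyclic. The last assertion follows by applying the
first to kernels and cokernels, both functors being exact.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The functor $\iota(N)=R\otimes_{R^W}N$ is left adjoint to the functor $(-)^W$ on $\cM$. Its unit
$N\to\iota(N)^W$ is invertible, because averaging over $W$ is a right $R^W$-linear projection of
$R$ onto $R^W$.

Next, let $\cG\in\Perv(\hW)$. The complex $q^*\cG$ is equivariant, smooth, and satisfies $(P^-)$.
By Theorem \ref{thm:h}, there is a functor $\lambda:\Perv(\hW)\to\cM$ with
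$\cK(\lambda\cG)\simeq\pH^0(q^*\cG)$. It is left adjoint to $\pi$, since
\[
\Hom_\cM(\lambda\cG,M)=\Hom(q^*\cG,\cK(M))^W=\Hom(\cG,q_*\cK(M))^W=\Hom(\cG,\pi(M)).
\]
Its unit is the composite
\[
\cG\longrightarrow(q_*q^*\cG)^W\longrightarrow(q_*\,\pH^0(q^*\cG))^W.
\]
The first map is invertible on stalks, as the fibres of $q$ are $W$-orbits. The second is
therefore a map of perverse sheaves, and it is invertible on $\pH^0$ because $q_*$ is t-exact. So
this unit is invertible too.

By the triangle identities, the counit $\iota(M^W)\to M$ is made invertible by $(-)^W$, and the
counit $\lambda\pi(M)\to M$ is made invertible by $\pi$. By Proposition \ref{prop:kernel}, each is
also made invertible by the other functor. Taking $M=\lambda\cG$ in the first and $M=\iota N$ in
the second, we obtain natural isomorphisms
\[
\pi\iota\bigl((\lambda\cG)^W\bigr)\simeq\pi\lambda\cG\simeq\cG,\qquad
(\lambda\pi\iota N)^W\simeq(\iota N)^W\simeq N.
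\]
Hence $\cG\mapsto(\lambda\cG)^W$ is quasi-inverse to $\pi\iota$. \qed

\begin{rem}
Finite-dimensional modules correspond to perverse sheaves with finite-dimensional stalk
cohomology. One direction is clear from \eqref{eq:inv}. For the other, take $B=O$ and $A$ maximal
with $M(A)^{W_A}$ infinite-dimensional. Then \eqref{eq:inv} has exactly one infinite-dimensional
summand, so its cohomology is infinite-dimensional.
\end{rem}

\end{document}
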